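# Global existence for doubly dispersive nonlocal wave equations without a local theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the global existence theorem of Babaoglu, Erbay and Erkip for $u_{tt}-Lu_{xx}=B(g(u))_{xx}$. We cut off the potential once, solve for all time by Picard iteration in $L^2$, and use the energy to show that the cutoff is never reached. The proof needs less smoothness of $g$ than the original. A separate counterexample shows that the finite-energy hypothesis, used in the original proof but omitted from its most general statement, is necessary.

## 1. Introduction

Consider, for real-valued $u$ on the line,
$$u_{tt}-Lu_{xx}=B(g(u))_{xx},\qquad u(0)=\varphi,\quad u_t(0)=\psi. \tag{1}$$
Here $L$ and $B$ are Fourier multipliers with even symbols $l$ and $b$. With $\langle\xi\rangle=(1+\xi^2)^{1/2}$, we assume throughout that
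$$c\langle\xi\rangle^{\rho}\le l\le C\langle\xi\rangle^{\rho},\qquad 0<b\le C\langle\xi\rangle^{-r},\qquad \rho,r\ge0,\qquad r+\rho/2\ge1. \tag{2}$$
Put $G(p)=\int_0^p g$. We assume $g(0)=0$. This loses nothing: constants in $g$ do not affect (1), and each sign condition on $G$ below forces $g(0)=0$.

The Fourier transform is unitary, $\|\cdot\|_s$ is the $H^s$ norm, $\|\cdot\|=\|\cdot\|_0$, and $\mathcal H^s=H^s\times H^{s-1-\rho/2}$. An *$H^s$ solution* is a distributional solution in $C_tH^s\cap C^1_tH^{s-1-\rho/2}$. Let $P$ and $A$ have symbols $(\xi^2b)^{-1/2}$ and $(l/b)^{1/2}$. The energy is
$$E(t)=\|Pu_t\|^2+\|Au\|^2+2\int G(u)\,dx.$$
The data have *finite energy* if $A\varphi,P\psi\in L^2$.

**Theorem 1.** *Let $r+\rho>1$, $s>1/2$, $g\in W^{\lceil s\rceil,\infty}_{\rm loc}(\mathbb R)$ and $G\ge0$. For finite-energy data in $\mathcal H^s$, problem (1) has a unique global $H^s$ solution. It conserves energy and satisfies*
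$$\|u(t)\|_{L^\infty}^2\le \frac{E(0)}{2\pi}\int\frac bl\,d\xi .$$

### Previous work

For $g\in C^{\lfloor s\rfloor+1}$, this is the main result of Babaoglu, Erbay and Erkip [1, Theorems 4.3, 4.4, 6.3, 6.4]. Their proof quotes two composition theorems from Runst and Sickel [8]: a Moser estimate and a Lipschitz estimate in $H^s$. It then proceeds through a short-time contraction, a continuation criterion, the energy identity, global existence at the energy regularity, and a further Gronwall argument for other $s$.

I know of no other proof for the general class. The sequels [2, 3] quote the Cauchy theory of [1]. Bae and Ulusoy [4] treat odd powers when $L$ is a differential operator.

### What is new

The proof of Theorem 1 is contained in Section 2. It uses no local existence theorem, no continuation argument, and neither composition theorem. Differences of solutions are estimated only in $L^2$. The energy identity is proved without regularization, by observing that it needs at most one derivative of $u$, which any Lipschitz nonlinearity preserves.

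The hypothesis on $g$ is also weaker. A weakening of this kind was anticipated in [3, Remark 2.6].

The underlying devices are classical. Global iteration for Lipschitz nonlinearities and truncation go back at least to Segal [9] and Strauss [10]. Convergence in a weak norm combined with bounds in a strong norm is familiar from Kato [5].

### Relation to the printed statements

Theorems 4.3 and 4.4 of [1], which that paper calls its main theorems, concern $B=I$. Theorem 1 contains them exactly as printed. Their extensions to general $B$ need two comments.

First, the proofs of Theorems 6.3 and 6.4 both use $E(0)<\infty$. Theorem 6.4 omits this hypothesis. The hypotheses of Theorem 6.3 imply it when $b\ge c\langle\xi\rangle^{-r}$, as assumed in [2], but not under (2) alone. Without it, both statements are false.

**Theorem 2.** *There are an elliptic $B$ of order $-4$, a function $g\in C^\infty$ with $pg(p)\ge0$, and data $\varphi\in H^1$, $\psi\in\partial_xH^1$, such that (1) with $L=I$ has no global $H^1$ solution.*

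This example satisfies the printed hypotheses of Theorem 6.4 with $(\rho,r,s)=(0,4,1)$, and those of Theorem 6.3 with $(\rho,r,s)=(0,2,1)$. It is constructed in Section 4 and plays no part in the proof of Theorem 1.

Second, the wording of Theorem 6.3 admits the single endpoint $(\rho,r,s)=(0,1,\frac12)$. The proof in [1] requires $s>\frac12$, and this endpoint is excluded in Theorem 6.4 and in [2]. I do not treat it either.

Section 3 derives the companion results on local existence and blow-up.

## 2. Proof of Theorem 1

### 2.1. Duhamel's formula

Put $\omega=|\xi|\sqrt l$ and $m=|\xi|b/\sqrt l$. By (2), $m$ is bounded. For $h\in C([0,T];L^2)$, the equation $u_{tt}-Lu_{xx}=Bh_{xx}$ reads
$$\hat u_{tt}+\omega^2\hat u=-\xi^2b\,\hat h. \tag{3}$$
Its unique solution $u=\Phi h$ with data $(\varphi,\psi)$ is given by
$$\hat u(t)=\cos(t\omega)\hat\varphi+\frac{\sin (t\omega)}{\omega}\hat\psi-m\int_0^t\sin((t-\tau)\omega)\,\hat h(\tau)\,d\tau. \tag{4}$$
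We have $\omega\le C\langle\xi\rangle^{1+\rho/2}$ and $|\sin(t\omega)/\omega|\le C_T\langle\xi\rangle^{-1-\rho/2}$. Suppose the data lie in $\mathcal H^s$ and $h$ is bounded in $H^s$. Then $\Phi h\in C_tH^s\cap C_t^1H^{s-1-\rho/2}$ by dominated convergence, and
$$\|\Phi h(t)\|_s\le C_T\|(\varphi,\psi)\|_{\mathcal H^s}+C\int_0^t\|h(\tau)\|_s\,d\tau. \tag{5}$$

### 2.2. Lipschitz nonlinearities

For an integer $k\ge1$, write $f\in\mathrm{Lip}^k$ if $f(0)=0$ and $f,f',\dots,f^{(k-1)}$ are globally Lipschitz.

**Lemma 3.** *If $f\in \mathrm{Lip}^k$ and $0\le s\le k$, then $\|f(v)\|_s\le C\|v\|_s$. The constant depends only on $f$, $s$ and, when $s>1$, on a bound for $\|v\|_{s_*}$, where $s_*=\max(1,s-1)$.*

*Proof.* Let $d(y)=\|v(\cdot+y)-v\|$. The squared $H^s$ seminorm of $v$ is a constant multiple of $\int d(y)^2|y|^{-1-2s}dy$ if $0<s<1$, and equals $\sup d(y)^2/y^2$ if $s=1$. Composition with $f$ multiplies $\|v\|$ and $d(y)$ by at most the Lipschitz constant. This settles $s\le1$.

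For $s>1$ we use the product bound
$$\|vw\|_\alpha\le C\|v\|_\beta\|w\|_\alpha\qquad(0\le\alpha\le\beta,\ \beta\ge1).$$
It follows from
$$\langle\xi+\eta\rangle^\alpha\le2^\alpha\big(\langle\eta\rangle^\alpha+\langle\xi\rangle^\beta\langle\eta\rangle^{\alpha-\beta}\big)$$
by the Young and Cauchy–Schwarz inequalities, since $\langle\cdot\rangle^{-\beta}\in L^2$. Put $f_1=f'-f'(0)\in\mathrm{Lip}^{k-1}$. Then
$$\|f(v)\|_s\le C\big(\|f(v)\|+\|f'(v)v_x\|_{s-1}\big)\le C\big(1+\|f_1(v)\|_{s_*}\big)\|v\|_s .$$
Since $s_*\le k-1$, induction on $k$ finishes the proof. ∎

**Lemma 4.** *Let $f\in\mathrm{Lip}^k$, $0\le s\le k$ and $(\varphi,\psi)\in\mathcal H^s$. On every $[0,T]$, problem (1) with $g=f$ has a unique $H^0$ solution, and it is an $H^s$ solution.*

*Proof.* We must solve $u=\Phi f(u)$ in $C([0,T];L^2)$. By (4),
$$\|\Phi f(v)(t)-\Phi f(w)(t)\|\le C\int_0^t\|v-w\|\,d\tau .$$
Gronwall's inequality gives uniqueness. The iterates $u_0=0$, $u_{n+1}=\Phi f(u_n)$ have successive differences $O((CT)^n/n!)$, so they converge to a solution $u$.

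The iterates are bounded in $H^s$, by induction on $\lceil s\rceil$. Indeed, Lemma 3 applies to them with a uniform constant, directly if $s\le1$ and by the inductive bound in $H^{s_*}$ otherwise. Thus (5) gives
$$\|u_{n+1}(t)\|_s\le a+C\int_0^t\|u_n\|_s\,d\tau$$
with $a,C$ independent of $n$, whence $\|u_n(t)\|_s\le ae^{Ct}$. The limit $u$ inherits this bound. So $f(u)$ is bounded in $H^s$, and $u=\Phi f(u)$ is an $H^s$ solution by Section 2.1. ∎

**Lemma 5.** *Let $f\in\mathrm{Lip}^1$ and $F(p)=\int_0^pf$. For finite-energy data, the solution in Lemma 4 conserves $\|Pu_t\|^2+\|Au\|^2+2\int F(u)\,dx$.*

*Proof.* Put $\theta=\max(0,1-r/2)\in[0,1]$. By (2),
$$\xi^2b\le C\langle\xi\rangle^{2\theta}\le C'\,l/b .$$
Finite energy therefore gives $(\varphi,\psi)\in\mathcal H^\theta$ and $\langle\xi\rangle^{-\theta}(\omega|\hat\varphi|+|\hat\psi|)\in L^2$. By Lemmas 3 and 4, $u\in C_tH^\theta$ and $h=f(u)$ is bounded in $H^\theta$ on $[0,T]$. Differentiating (4), and using $m\omega=\xi^2b$, gives $u_t\in C_tH^{-\theta}$.

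By (3),
$$\partial_t\,\frac{|\hat u_t|^2+\omega^2|\hat u|^2}{\xi^2b}=-2\operatorname{Re}\big(\hat h\,\overline{\hat u_t}\big).$$
The right side is integrable on $\mathbb R\times[0,T]$, so Fubini's theorem gives
$$\Big[\|Pu_t\|^2+\|Au\|^2\Big]_0^t=-2\int_0^t(f(u),u_t)\,d\tau, \tag{6}$$
where $(\cdot,\cdot)$ pairs $H^\theta$ with $H^{-\theta}$.

Next, $|F(p)|\le Cp^2$, and
$$\int\frac{F(u(\tau))-F(u(t))}{\tau-t}\,dx=\Big(\int_0^1f\big((1-\lambda)u(t)+\lambda u(\tau)\big)d\lambda,\ \frac{u(\tau)-u(t)}{\tau-t}\Big).$$
As $\tau\to t$, the first entry is bounded in $H^\theta$ and tends to $f(u(t))$ in $L^2$, hence weakly in $H^\theta$. The second tends to $u_t(t)$ strongly in $H^{-\theta}$. So $\int F(u)\,dx$ has the bounded derivative $(f(u),u_t)$. Together with (6), this proves the lemma. ∎

### 2.3. The cutoff

For $R\ge0$, choose $\chi\in C_c^\infty$ with $0\le\chi\le1$ and $\chi=1$ near $[-R,R]$. Set
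$$g_R=(\chi G)'.$$
Then $g_R\in\mathrm{Lip}^{\lceil s\rceil}$, and $g_R=g$ on $[-R,R]$.

*Existence.* Take $R^2=\frac{E(0)}{2\pi}\int b/l$. This is finite because $r+\rho>1$, the data have finite energy, and $\varphi\in L^2\cap L^\infty$. Let $u$ be the global $H^s$ solution with nonlinearity $g_R$ given by Lemma 4. Since $0\le\chi G\le G$, Lemma 5 gives $\|Au(t)\|^2\le E(0)$. By Cauchy–Schwarz,
$$\|u(t)\|_{L^\infty}^2\le\frac1{2\pi}\|\hat u(t)\|_{L^1}^2\le\frac{\|Au(t)\|^2}{2\pi}\int\frac bl\,d\xi\le R^2 .$$
Hence $g_R(u)=g(u)$ and $(\chi G)(u)=G(u)$. So $u$ solves (1) and conserves $E$.

*Uniqueness.* Since $s>1/2$, two $H^s$ solutions on $[0,T]$ are bounded by some $R'$. Both solve the problem with nonlinearity $g_{R'}$, so they coincide by Lemma 4. This proves Theorem 1. ∎

## 3. Local existence and blow-up

In this section neither $G\ge0$ nor $r+\rho>1$ is assumed.

**Corollary 6.** *Let $s>1/2$, $g\in W^{\lceil s\rceil,\infty}_{\rm loc}$ and $(\varphi,\psi)\in\mathcal H^s$.*

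*(a) Problem (1) has a unique maximal $H^s$ solution, on some $[0,T^*)$ with $T^*>0$. It is unbounded if $T^*<\infty$. For finite-energy data it conserves $E$.*

*(b) Suppose the data have finite energy $E<0$, and $pg(p)\le qG(p)$ for all $p$ and some $q>2$. If either $P\varphi\in L^2$ or $G(p)\le Cp^2$ for all $p$, then $T^*<\infty$.*

Part (a) gives Theorems 6.1 and 6.2 of [1]. The first alternative in (b) is what the proof of Theorem 6.5 of [1] establishes: that proof uses $\|P\varphi\|<\infty$, although the statement omits it.

The second alternative covers every odd $g$, because $G(p)/|p|^q$ is then nonincreasing in $|p|$ and somewhere negative. I do not know whether both alternatives can be dropped.

*Proof.* (a) Take $R>\|\varphi\|_{L^\infty}$. The global solution for $g_R$ is continuous in $L^\infty$, so it solves (1) for a positive time. Uniqueness follows as in Section 2.3. Conservation follows from Lemma 5, with a large cutoff on each compact time interval. If $T^*<\infty$ and $|u|\le R-1$ for some $R$, the solution for $g_R$ extends $u$ beyond $T^*$, a contradiction.

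(b) We use Levine's concavity argument [6], arranged as in [2]. Suppose $T^*=\infty$. By conservation, $\|Pu_t\|$ and $\|Au\|$ are locally bounded.

If $P\varphi\in L^2$, put $y=\|Pu\|^2$. By (3) and Fubini, $y'=2(Pu,Pu_t)$ is locally absolutely continuous, and
$$\begin{aligned}\tfrac12y''&=\|Pu_t\|^2-\|Au\|^2-\int ug(u)\,dx\\&\ge\big(1+\tfrac q2\big)\|Pu_t\|^2+\big(\tfrac q2-1\big)\|Au\|^2+\tfrac q2|E|.\end{aligned} \tag{7}$$
Thus $y,y'>0$ for large $t$. Also $yy''\ge(1+\nu)(y')^2$ with $\nu=(q-2)/4$, by Cauchy–Schwarz. So $y^{-\nu}$ is positive, concave and strictly decreasing on a half-line, which is impossible.

If instead $G\le Cp^2$, we subtract low frequencies, as Li, Wang and Zhang [7] do for pure powers. Put $\hat\gamma=\mathbf 1_{|\xi|<\delta}\hat\varphi$ and $y=\|P(u-\gamma)\|^2$. This is finite, and $\|\gamma\|_{L^\infty}+\|A\gamma\|\to0$ as $\delta\to0$. Now
$$\tfrac12y''=\|Pu_t\|^2-\|Au\|^2+(A\gamma,Au)-\int(u-\gamma)g(u)\,dx .$$
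For $0<\eta<1$ and $|a|\le\eta/q$,
$$(p-a)g(p)\le(q-\eta)G(p)+C\eta p^2+Ca^2/\eta .$$
For $|p|\le1$ this follows from $pg\le qG$ and $|g(p)|\le C|p|$. For $|p|\ge1$ it follows from $(p-a)g\le(1-a/p)qG$ and $0\le\eta-qa/p\le2\eta$.

Since $\|v\|\le C\|Av\|$, the lower bound in (7) holds with $q-\eta$ in place of $q$, up to an error $C\eta\|Au\|^2+C\|A\gamma\|^2/\eta$. Choose $\eta$ small and then $\delta$ small. The last two terms of (7) absorb the error, leaving a positive constant, and the same contradiction follows. ∎

## 4. Finite energy cannot be omitted

We now prove Theorem 2. Let $\kappa=1/100$ and
$$b(\xi)=\frac{2(1-\kappa^2)}{(1+\xi^2)(\kappa^2+\xi^2)},\qquad J(x)=e^{-|x|}-\kappa e^{-\kappa|x|}.$$
Convolution with $J$ has symbol $\xi^2b$, so (1) becomes $u_{tt}-u_{xx}=-J*g(u)$. The kernel is integrable, bounded and Lipschitz, and
$$J(0)=0.99,\qquad J\ge-\kappa,\qquad \min_{|x|\le3}J>0,\qquad |J(x)|\le\tfrac14\ \text{ for }|x|\ge\tfrac32 .$$

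A *configuration* consists of a nonlinearity $f\in C_c^\infty$ with $pf(p)\ge0$ and data $(\varphi,\Psi_x)$ with $\varphi,\Psi\in C_c^\infty$. By Lemma 4, its solution $u$ is global and Lipschitz on every strip $\mathbb R\times[0,T]$. Say that $u$ has a *peak* of height $M>0$ at $(x_0,t_0)$, where $t_0\ge1$, if
$$|u|\le M\ \text{ for }t\le t_0,\qquad |u(x_0,t_0)|=M,\qquad |u(x,t_0)|\le M/2\ \text{ for }|x-x_0|\ge3 .$$

**Lemma 7.** *Given such a peak and $\delta>0$, one can change $f$ outside $[-M,M]$, and change $\varphi,\Psi$ by at most $\delta$ in $H^1$, to obtain a configuration whose solution $\tilde u$ satisfies $|\tilde u-u|\le\delta$ for $t\le t_0$ and has a peak of height $10M$ at a time in $(t_0,t_0+\delta)$.*

*Proof.* We let two small free waves collide at the peak. They push the solution into a steep wall in the potential, from which it rebounds at high speed.

By translation and the symmetry $(u,f(p))\mapsto(-u,-f(-p))$, assume $x_0=0$ and $u(0,t_0)=M$. Fix $\zeta\in C_c^\infty(-1,1)$ with $0\le\zeta\le1=\zeta(0)$. Let $N\to\infty$, put $\varepsilon=N^{-2/3}$, and define
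$$z=\varepsilon\zeta(N(x+t-t_0))+\varepsilon\zeta(N(x-t+t_0)),\qquad W(p)=N^{9/4}\zeta\Big(\frac{2(p-M)}\varepsilon-4\Big).$$
Then $W(p)=0$ for $p\le M+\frac32\varepsilon$, and $z\le\varepsilon$ outside the square $Q=\{|x|,|t-t_0|\le1/N\}$. The new configuration has nonlinearity $f+W$ and the data of $u+z$. This changes $\varphi$ and $\Psi$ by $O(\varepsilon N^{1/2})=o(1)$ in $H^1$.

*Step 1: let the wall act only in $Q$.* Put
$$\mathcal Kh(x,t)=\frac12\int_0^t\int_{|y|\le t-\tau}(J*h(\tau))(x-y)\,dy\,d\tau .$$
Picard iteration in $C([0,t_0+1];L^2\cap L^\infty)$ gives a solution of
$$v=u+z-\mathcal K[\mathbf 1_QW(v)]-e,\qquad e=\mathcal K[f(v)-f(u)].$$
Let $V=\iint_QW(v)\le4N^{1/4}$ and $\sigma=(t-t_0)_+$. Since $J$ is bounded and Lipschitz,
$$\mathcal K[\mathbf 1_QW(v)]=V\sigma J(x)+O(V\sigma^2+V/N).$$
Since $\|z(t)\|_{L^1}=O(\varepsilon/N)$ and $J\in L^1\cap L^\infty$,
$$\|e(t)\|_{L^\infty}\le C\int_0^t\big(\varepsilon/N+V/N+V\sigma(\tau)+\|e(\tau)\|_{L^\infty}\big)d\tau .$$
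Gronwall's inequality and $V/N=o(\varepsilon)$ now give, uniformly,
$$v=u+z-V\sigma\big(J(x)+O(\sigma)\big)+o(\varepsilon). \tag{8}$$
On $Q$ this reads $v=M+z+o(\varepsilon)$. The function $z/\varepsilon$ is a fixed continuous function of $(Nx,N(t-t_0))$ that equals $2$ at the origin. Hence $V\ge cN^{1/4}$, and $t_2:=t_0+12M/V$ tends to $t_0$.

*Step 2: the wall is not touched outside $Q$ for $t\le t_2$.* Take such a point $(x,t)$. If $t\le t_0$ or $|x|\le3$, then (8), the bound $u\le M+C\sigma$, and $V\to\infty$ give $v\le M+\varepsilon+o(\varepsilon)$. Otherwise (8) gives $v\le M/2+12\kappa M+o(1)<M$. In both cases $W(v)=0$ for large $N$. By uniqueness, $v=\tilde u$ on $[0,t_2]$.

*Step 3: the new peak.* By (8), $\tilde u=u+o(1)$ for $t\le t_0$. On $[t_0,t_2]$, for large $N$,
$$|\tilde u+V\sigma J|\le\tfrac32M,$$
while $V\sigma$ increases from $0$ to $12M$. In particular $|\tilde u(0,t_2)|>10M$.

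Let $t_1\in(t_0,t_2)$ be the first time at which $\|\tilde u\|_{L^\infty}=10M$, and let this value be attained at $x_1$. For $|x|\ge\frac32$ we have $|\tilde u(x,t_1)|\le3M+\frac32M<5M$. Thus $|x_1|<\frac32$, and $(x_1,t_1)$ is the required peak. ∎

*Proof of Theorem 2.* Start with $f_0=0$ and $u_0=\zeta(x-t)$, which has a peak of height $1$ at time $1$. Apply Lemma 7 repeatedly with $\delta=2^{-n}$, $n=0,1,\dots$. This gives nonlinearities $f_n$ and solutions $u_n$ with peaks of height $10^n$ at increasing times $t_n<3$.

On each bounded interval the $f_n$ eventually coincide, so they define $g\in C^\infty$ with $pg(p)\ge0$. The functions $\varphi_n,\Psi_n$ converge in $H^1$ to limits $\varphi,\Psi$. Put $\psi=\Psi_x$.

Fix $n$ and let $R=10^n+2$. For $j>n$ and $t\le t_n$ we have $|u_j-u_n|\le2$. So $|u_j|\le R$, and $u_j$ solves the equation with nonlinearity $g_R$ on $[0,t_n]$. By (4) and Gronwall's inequality, $u_j$ converges in $C([0,t_n];L^2)$ to the $H^1$ solution $u$ of that equation with data $(\varphi,\psi)$.

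The limit satisfies $|u-u_n|\le2$, hence $|u|\le R$. It is therefore the unique $H^1$ solution of (1) on $[0,t_n]$, and $\|u(t_n)\|_{L^\infty}\ge10^n-2$. Since $t_n<3$ for every $n$, no $H^1$ solution exists on $[0,3]$. ∎

## References

1. C. Babaoglu, H. A. Erbay, A. Erkip, Global existence and blow-up of solutions for a general class of doubly dispersive nonlocal nonlinear wave equations, *Nonlinear Anal.* 77 (2013), 82–93. Theorem numbers and statements refer to arXiv:1208.1003.
2. H. A. Erbay, S. Erbay, A. Erkip, Thresholds for global existence and blow-up in a general class of doubly dispersive nonlocal wave equations, *Nonlinear Anal.* 95 (2014), 313–322.
3. H. A. Erbay, S. Erbay, A. Erkip, Existence and stability of traveling waves for a class of nonlocal nonlinear equations, arXiv:1407.0219.
4. H. Bae, S. Ulusoy, Global well-posedness for nonlinear nonlocal Cauchy problems arising in elasticity, *Electron. J. Differential Equations* 2017, No. 55, 1–7.
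5. T. Kato, On nonlinear Schrödinger equations, *Ann. Inst. H. Poincaré Phys. Théor.* 46 (1987), 113–129.
6. H. A. Levine, Instability and nonexistence of global solutions to nonlinear wave equations of the form $Pu_{tt}=-Au+\mathcal F(u)$, *Trans. Amer. Math. Soc.* 192 (1974), 1–21.
7. X. Li, J. Wang, J. Zhang, Global dynamics of even solutions to the generalized Boussinesq equation, arXiv:2609.39356.
8. T. Runst, W. Sickel, *Sobolev Spaces of Fractional Order, Nemytskij Operators, and Nonlinear Partial Differential Equations*, de Gruyter, 1996.
9. I. Segal, Non-linear semi-groups, *Ann. of Math.* 78 (1963), 339–364.
10. W. A. Strauss, On weak solutions of semi-linear hyperbolic equations, *An. Acad. Brasil. Ciênc.* 42 (1970), 645–651.
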